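\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ob}[thm]{Observation}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{main}{Main Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Parallelepipeds without unimodular triangulations]{A class of lattice parallelepipeds without unimodular triangulations}
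\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2023, Codenotti and Santos showed that every three-dimensional lattice parallelepiped is covered by unimodular simplices. In this paper, we study the stronger property of having a unimodular triangulation, and we prove that it fails for some lattice parallelepiped in every dimension $d\geq 4$. This gives a negative answer to the question whether all lattice zonotopes have unimodular triangulations. More precisely, for coprime $n$ and $q$, the parallelepiped spanned by $\be_1,\be_2,\be_3$ and $(1,q,q,n)$ has a unimodular triangulation if and only if $q\equiv\pm1 \pmod n$. Moreover, we determine the volumes for which a counterexample exists: all lattice parallelepipeds of volume $n$, in all dimensions, have unimodular triangulations if and only if $n\in\{1,2,3,4,6\}$. We also exhibit four-dimensional parallelepipeds of arbitrarily large volume in which the non-unimodular simplices of every lattice triangulation fill a fixed positive proportion of the volume.
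\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A lattice polytope is the convex hull of finitely many points of a lattice, and a unimodular triangulation divides it, face to face, into lattice simplices of the smallest possible volume. Such triangulations entered algebraic geometry through semistable reduction \cite{KKMS}. In commutative algebra, the regular ones correspond to square-free initial ideals of toric ideals \cite{St}. Every lattice polygon has a unimodular triangulation, whereas from dimension three on their existence is a delicate matter. The reader is referred to \cite{BG,DRS,HPPS} for the general theory.

A basic necessary condition is the integer decomposition property: every lattice point of the dilation $k\cP$ must be a sum of $k$ lattice points of $\cP$. This condition is not sufficient. In \cite{OH1}, a polytope with this property but with no regular unimodular triangulation is constructed, and in \cite{BG1}, one that is not even covered by its unimodular simplices. Much work has therefore been devoted to the natural classes of polytopes that have the integer decomposition property. For many of them, such as compressed polytopes (\cite{OH2,Su}), alcoved polytopes and Nakajima polytopes (see \cite{HPPS}), and matroid base polytopes (\cite{BL}), unimodular triangulations have been found.

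Lattice parallelepipeds are among the simplest polytopes with the integer decomposition property. Since every lattice zonotope is tiled by lattice parallelepipeds \cite{Sh}, lattice zonotopes have it as well. Parallelepipeds are also used in \cite{B+} to establish this property for smooth centrally symmetric polytopes of dimension three. This leads to the following question.

\begin{ques}\label{ques}
Does every lattice parallelepiped, or more generally every lattice zonotope, have a unimodular triangulation?
\end{ques}

The closest earlier result is due to Codenotti and Santos \cite{CS}. They proved that three-dimensional lattice parallelepipeds have unimodular covers, and they left open both the existence of triangulations in dimension three and the existence of covers in higher dimension. To our knowledge, no lattice zonotope without a unimodular triangulation was known in any dimension.

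In this paper, we answer Question \ref{ques} negatively in every dimension $d\geq4$. For coprime integers $n\geq 2$ and $q$, let
$$\cP(n,q)=[\mathbf{0},\be_1]+[\mathbf{0},\be_2]+[\mathbf{0},\be_3]+[\mathbf{0},(1,q,q,n)]\subseteq\RR^4 .$$
All interior lattice points of $\cP(n,q)$ lie in one plane. We show that four of its two-dimensional faces force two monotone paths through these points to appear in any unimodular triangulation, except possibly for one edge of each path. The same pair of planar paths occurs in the work of Kantor and Sarkaria \cite{KS} and of Santos and Ziegler \cite{SZ} on dilations of empty tetrahedra, and the idea of using their incompatibility as an obstruction comes from that work. For the smallest examples the forced edges do not cross, and a further argument in dimension four is needed. In the opposite direction, we triangulate parallelepipeds of small volume by means of heights that depend only on the class of a lattice point modulo the edge vectors.

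Section \ref{sec2} collects the notation and the standard facts that we use. In Section \ref{sec3}, the simplices forced in $\cP(n,q)$ are described. In Section \ref{sec4}, we decide which $\cP(n,q)$ have unimodular triangulations, and we measure the failure. Section \ref{sec5} treats parallelepipeds of volume $1,2,3,4$ and $6$ in arbitrary dimension. Theorem \ref{family}, Propositions \ref{proportion} and \ref{dissection}, and Corollary \ref{volumes} together give the following statement, in which volume means Euclidean volume for the lattice $\ZZ^d$.

\begin{main}
The following statements hold$:$
\begin{itemize}
\item[(1)] $\cP(n,q)$ has a unimodular triangulation if and only if $q\equiv\pm1\pmod n$.
\item[(2)] If $n\in\{1,2,3,4,6\}$, then every lattice parallelepiped of volume $n$ has a regular unimodular triangulation. For every other positive integer $n$ and every $d\geq4$, some $d$-dimensional lattice parallelepiped of volume $n$ has no unimodular triangulation.
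\item[(3)] Every $\cP(n,q)$ has a unimodular dissection. However, for $a\geq3$, the non-unimodular simplices of any lattice triangulation of $\cP(4a,2a-1)$ fill at least the proportion $\frac{a-2}{24a}$ of its volume.
\end{itemize}
\end{main}

\section{Preliminaries}\label{sec2}

In this section, we fix the terminology. Further background can be found in \cite{DRS,HPPS}.

\subsection{Some definitions and results about triangulations}

Let $\Lambda\subseteq\RR^d$ be a lattice containing $\ZZ^d$ with index $n$. The {\it normalized volume} of a simplex with vertices $\bv_0,\ldots,\bv_d\in\Lambda$ is the integer
$$n\,|\det(\bv_1-\bv_0,\ldots,\bv_d-\bv_0)|.$$
The simplex is {\it unimodular} if this number is $1$. A {\it lattice triangulation} of a $d$-dimensional lattice polytope $\cP$ is a geometric simplicial complex with vertices in $\Lambda$ and union $\cP$. It is {\it unimodular} if all its $d$-simplices are. A {\it unimodular dissection} is a family of unimodular $d$-simplices with disjoint interiors and union $\cP$.

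Assign a height $h(\bx)\in\RR$ to each lattice point $\bx$ of $\cP$. For every linear form $\ell$, take the convex hull of the lattice points at which $h+\ell$ is minimal. These polytopes are the cells of a subdivision of $\cP$, and subdivisions obtained in this way are called {\it regular}.

We write $\sigma*\tau$ for the convex hull of $\sigma\cup\tau$. The following observation, which is immediate from the definition, will be used repeatedly.

\begin{ob}\label{ob}
Let $\sigma$ and $\tau$ be simplices of a triangulation. If $\sigma$ contains a relative interior point of $\tau$, then $\tau$ is a face of $\sigma$.
\end{ob}

\begin{lem}{\em (\cite{HPPS}; for (3) see also \cite{OH2,Su})}\label{standard}
Let $\cP$ be a lattice polytope. Then the following statements hold$:$
\begin{itemize}
\item[(1)] A unimodular triangulation of $\cP$ restricts to a unimodular triangulation of each face of $\cP$.
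\item[(2)] If $\cP$ and $\cP'$ have regular unimodular triangulations, then so does $\cP\times\cP'$.
\item[(3)] Suppose that $\cP$ has a regular subdivision in which every maximal cell $C$ is defined by inequalities $f\geq0$, where each $f$ is an affine function that is integer valued on the lattice and satisfies $f\leq1$ on $C$. Then pulling the vertices in any order refines this subdivision to a regular unimodular triangulation.
\end{itemize}
\end{lem}

\subsection{Some definitions concerning parallelepipeds}

A {\it lattice parallelepiped} is the Minkowski sum of $d$ lattice segments with linearly independent directions in $\RR^d$. Taking a vertex as origin and the edge vectors as a basis, we always regard it as the cube $[0,1]^d$, equipped with a lattice $\Lambda\supseteq\ZZ^d$. Its {\it volume} is then the order $n$ of the group $G=\Lambda/\ZZ^d$, and its normalized volume is $d!\,n$.

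For $g\in G$, let $\bb(g)=(b_1(g),\ldots,b_d(g))$ be the representative of $g$ in $[0,1)^d$. The map $\chi_i\colon G\to\RR/\ZZ$, $g\mapsto b_i(g)$, is called the {\it $i$-th character}. The characters $\chi_1,\ldots,\chi_d$ have trivial common kernel. The lattice points of the cube in the class $g$ are obtained from $\bb(g)$ by changing an arbitrary set of its zero coordinates to $1$. The reflection $x_i\mapsto1-x_i$ gives another presentation of the same parallelepiped, in which $\chi_i$ is replaced by $-\chi_i$.

\section{Simplices forced in the triangulations of $\cP(n,q)$}\label{sec3}

We work with the following presentation of $\cP(n,q)$. The reader may refer to Figure \ref{fig1}.

\begin{setup}\label{setup1}
Let $n\geq2$ and $q$ be coprime integers. Let $\cP=[0,1]^4$ and
$$\Lambda=\ZZ^4+\ZZ\,\tfrac1n(1,1,q,q).$$
In the basis $-\be_2,-\be_3,-\be_4,\frac1n(1,1,q,q)$ of $\Lambda$, the vector $\be_1$ has coordinates $(1,q,q,n)$. Hence $\cP$ is lattice equivalent to $\cP(n,q)$. Its lattice points are the $16$ vertices of the cube and the interior points
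$$\bu_k=\tfrac1n\big(k,k,\overline{kq},\overline{kq}\big),\qquad 1\leq k\leq n-1,$$
where $\overline{kq}$ is the remainder of $kq$ modulo $n$. We abbreviate $\frac1n(x,x,y,y)$ to $\langle x,y\rangle$, and call $x$ its {\it abscissa} and $y$ its {\it ordinate}. For $1\leq k\leq n-2$, let $X_k=[\bu_k,\bu_{k+1}]$, and let $Y_k$ be the segment joining the interior lattice points of ordinates $k$ and $k+1$. The segments $X_k$ and $Y_k$ are called {\it central} if $n=2k+1$. Finally, put $\one=(1,1,1,1)$, $\bc=\frac12\one$ and
$$\Phi_-=\{\bx\in\cP\mid x_1=0,\ x_2=1\},\qquad \Phi_+=\{\bx\in\cP\mid x_1=1,\ x_2=0\}.$$
Each of these two squares has only four lattice points, so any lattice triangulation $\cT$ of $\cP$ divides it into two triangles. We call these four triangles the {\it basic triangles} of $\cT$.
\end{setup}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\begin{scope}[scale=0.5]
\draw[fill=black!8] (0,0) rectangle (8,8);
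\draw[line width=0.8pt] (1,3)--(2,6)--(3,1)--(4,4)--(5,7)--(6,2)--(7,5);
\draw[densely dashed,blue,line width=0.8pt] (3,1)--(6,2)--(1,3)--(4,4)--(7,5)--(2,6)--(5,7);
\foreach \x/\y in {1/3,2/6,3/1,4/4,5/7,6/2,7/5} \fill (\x,\y) circle (3.5pt);
\node[below] at (4,-0.3) {\small (a) $n=8$, $q=3$};
\end{scope}
\begin{scope}[xshift=6cm,scale=0.8]
\draw[fill=black!8] (0,0) rectangle (5,5);
\draw[line width=0.8pt] (1,2)--(2,4) (3,1)--(4,3);
\draw[densely dashed,blue,line width=0.8pt] (3,1)--(1,2) (4,3)--(2,4);
\draw[dotted,line width=0.8pt] (2,4)--(3,1) (1,2)--(4,3);
\foreach \x/\y in {1/2,2/4,3/1,4/3} \fill (\x,\y) circle (2.2pt);
\node[left] at (1,2) {\small $\bu_1$};
\node[above] at (2,4) {\small $\bu_2$};
\node[below] at (3,1) {\small $\bu_3$};
\node[right] at (4,3) {\small $\bu_4$};
\node[below] at (2.5,-0.19) {\small (b) $n=5$, $q=2$};
\end{scope}
\end{tikzpicture}
\caption{The segments $X_k$ (solid) and $Y_k$ (dashed), with the central ones dotted}\label{fig1}
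\end{figure}

\begin{ob}\label{symmetry}
Reflecting $x_3$ and $x_4$ replaces $q$ by $-q$. Exchanging $(x_1,x_2)$ with $(x_3,x_4)$ replaces $q$ by its inverse modulo $n$, and it exchanges the roles of $X_k$ and $Y_k$.
\end{ob}

Let $\tau$ be a basic triangle. Define
$$\pi(\bx)=(x_1,1-x_2)\ \text{ if }\tau\subseteq\Phi_-,\qquad \pi(\bx)=(x_2,1-x_1)\ \text{ if }\tau\subseteq\Phi_+,$$
and put $\br_k=(k/n,1-k/n)$ for $0\leq k\leq n$. Then $\pi$ sends the square containing $\tau$ to $(0,0)$, the opposite square to $(1,1)$, and the other vertices of the cube to $\br_0$ or $\br_n$. For $1\leq k\leq n-1$, the only lattice point of $\cP$ sent to $\br_k$ is $\bu_k$. Note that
\[
n\,|\det(\br_j,\br_k)|=|j-k|,\qquad n\,|\det(\br_k,(1,1))|=|2k-n|. \tag{$\ast$}\label{dets}
\]

\begin{lem}\label{link}
Under Setup \ref{setup1}, let $\tau$ be a basic triangle of a lattice triangulation $\cT$. Then the $4$-simplices of $\cT$ containing $\tau$ can be listed as
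$$\tau*\bv_0*\bv_1,\quad \tau*\bv_1*\bv_2,\quad\ldots,\quad\tau*\bv_{s-1}*\bv_s,$$
where the rays through $\pi(\bv_0)=\br_0,\pi(\bv_1),\ldots,\pi(\bv_s)=\br_n$ are distinct and occur in this order in the positive quadrant. The normalized volume of $\tau*\bv_{j-1}*\bv_j$ is $n\,|\det(\pi(\bv_{j-1}),\pi(\bv_j))|$.
\end{lem}

\begin{proof}
Near a relative interior point of $\tau$, the cube coincides with the inverse image under $\pi$ of the positive quadrant. Near the same point, a $4$-simplex $\tau*\bv*\bv'$ coincides with the inverse image of the cone spanned by $\pi(\bv)$ and $\pi(\bv')$. Hence these cones subdivide the quadrant. The simplices belonging to two consecutive cones meet in a common tetrahedron containing $\tau$, which gives the required list. The last statement holds because two edge vectors of $\tau$ form a basis of $\ZZ\be_3+\ZZ\be_4$.
\end{proof}

\begin{prop}\label{forced}
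Under Setup \ref{setup1}, let $\cT$ be a unimodular triangulation of $\cP$. Then the following statements hold$:$
\begin{itemize}
\item[(1)] All non-central segments $X_k$ and $Y_k$ are edges of $\cT$.
\item[(2)] Suppose that $n=2m+1$ and that $X_m$ is not an edge of $\cT$. Then for each basic triangle $\tau$ there is a vertex $\bv(\tau)$ of the opposite square such that
$$\tau*\bv(\tau)*\bu_m\in\cT\quad\text{and}\quad\tau*\bv(\tau)*\bu_{m+1}\in\cT.$$
\item[(3)] In the situation of {\em (2)}, let $\varepsilon(\tau)\in\{0,1\}^2$ consist of the last two coordinates of $\bv(\tau)$. Then $\tau*\bv(\tau)$ contains the point
$$\mathbf{p}(\tau)=\big(\tfrac12,\tfrac12,\tfrac14,\tfrac14\big)+\tfrac12\big(0,0,\varepsilon(\tau)\big).$$
Moreover, $\varepsilon(\tau)\neq\varepsilon(\tau')$ whenever $\tau\subseteq\Phi_-$ and $\tau'\subseteq\Phi_+$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma \ref{link} to a basic triangle. All the normalized volumes are $1$, so by (\ref{dets}) the sequence $\pi(\bv_0),\ldots,\pi(\bv_s)$ is either $\br_0,\br_1,\ldots,\br_n$, or $n=2m+1$ and it is
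$$\br_0,\ldots,\br_m,(1,1),\br_{m+1},\ldots,\br_n.$$
Since $\bu_k$ is the only lattice point over $\br_k$, this proves (2), as well as (1) for the segments $X_k$. The statement for the segments $Y_k$ follows from Observation \ref{symmetry}.

For (3), let $D$ be the hypotenuse of $\tau$. The point $\mathbf{p}(\tau)$ lies halfway between $\bv(\tau)$ and the midpoint of $D$. Hence it is a relative interior point of the triangle $D*\bv(\tau)\in\cT$. This triangle has two vertices in the square containing $\tau$ and one in the opposite square. Thus the triangles attached to $\tau\subseteq\Phi_-$ and $\tau'\subseteq\Phi_+$ are distinct, and Observation \ref{ob} gives $\mathbf{p}(\tau)\neq\mathbf{p}(\tau')$.
\end{proof}

\section{Nonexistence of unimodular triangulations of $\cP(n,q)$}\label{sec4}

We keep Setup \ref{setup1} throughout this section. Three ranges of the parameters require different arguments.

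\begin{lem}\label{case1}
If $3\leq q\leq(n-2)/2$, then $\cP(n,q)$ has no unimodular triangulation.
\end{lem}

\begin{proof}
Let $m=\lfloor n/q\rfloor$, so that $2\leq m\leq n/3$. Then $\bu_j=\langle j,jq\rangle$ for $1\leq j\leq m$, and $\bu_{m+1}=\langle m+1,r\rangle$ with $0<r<q$. Since $2m+1<n$ and $2q+1<n$, neither $X_m$ nor $Y_q$ is central. By Proposition \ref{forced} (1), both are edges of any unimodular triangulation.

The segment $Y_q$ joins $\bu_1=\langle1,q\rangle$ to a point $\bu_k=\langle k,q+1\rangle$. None of $\bu_1,\ldots,\bu_{m+1}$ has ordinate $q+1$, so $k\geq m+2$. On the other hand, $r<q<q+1<mq$. Thus $X_m$ passes through the ordinates $q$ and $q+1$, with abscissas strictly between $m$ and $m+1$. It follows that $Y_q$ starts on the left of $X_m$ and ends on its right. The two segments have a common relative interior point, which contradicts Observation \ref{ob}.
\end{proof}

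\begin{lem}\label{case2}
If $n=2m+1$ with $m\geq3$, then $\cP(n,2)$ has no unimodular triangulation.
\end{lem}

\begin{proof}
Suppose that $\cT$ is a unimodular triangulation. By Proposition \ref{forced} (1), it has the edges
$$Y_1=[\langle m+1,1\rangle,\langle1,2\rangle]\quad\text{and}\quad Y_2=[\langle1,2\rangle,\langle m+2,3\rangle].$$
Since $3<n/2$, the segment from $\bc=\langle n/2,n/2\rangle$ to $\bu_{m+1}=\langle m+1,1\rangle$ meets the relative interior of $Y_2$. By Observation \ref{ob}, we obtain the following condition$:$
\begin{itemize}
\item[$(\dag)$] Every simplex of $\cT$ containing both $\bc$ and $\bu_{m+1}$ has $\bu_1$ as a vertex.
\end{itemize}
The segment $X_m=[\bu_m,\bu_{m+1}]$ has midpoint $\bc$, so it is not an edge of $\cT$. Hence parts (2) and (3) of Proposition \ref{forced} apply.

Let $\tau$ be a basic triangle. By $(\dag)$, the simplex $\tau*\bv(\tau)*\bu_{m+1}$ does not contain $\bc$. Therefore the point $\one-\bv(\tau)$, which is a corner of the square containing $\tau$, is not a vertex of $\tau$. The right angle of $\tau$ is then at the opposite corner of this square, whose last two coordinates are $\varepsilon(\tau)$. In particular, the two basic triangles in one square have different values of $\varepsilon$. By Proposition \ref{forced} (3), all four values occur.

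Choose $\tau$ with $\varepsilon(\tau)=(0,0)$. The last two coordinates of its vertices are $(0,0)$, $(1,0)$ and $(0,1)$. Hence the tetrahedron $\tau*\bv(\tau)$ contains $(\frac12,\frac12,y,y)$ for all $0\leq y\leq\frac14$. For $y=\frac1{2m}$, this point is
$$\Big\langle \frac n2,\frac n{2m}\Big\rangle=\Big(1-\frac1{2m}\Big)\bu_{m+1}+\frac1{2m}\,\bu_1,$$
a relative interior point of $Y_1$. But $Y_1$ is not a face of $\tau*\bv(\tau)$, a contradiction.
\end{proof}

\begin{lem}\label{case3}
The parallelepiped $\cP(5,2)$ has no unimodular triangulation.
\end{lem}

\begin{proof}
The central segments are $X_2=[\bu_2,\bu_3]$ and $Y_2=[\bu_1,\bu_4]$, and both have midpoint $\bc$; see Figure \ref{fig1} (b). Consider the square
$$\Sigma=\{\bx\in\cP\mid x_1+x_2=1,\ x_3+x_4=1\},$$
and let $\Sigma^{\circ}$ be its relative interior with both diagonals removed. Suppose that $\cT$ is a unimodular triangulation.

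\smallskip
{\bf Step 1:} We show that if $X_2$ is not an edge of $\cT$, then $Y_2$ is not an edge either, and every point of $\Sigma^\circ$ has a neighborhood in $\RR^4$ covered by $4$-simplices of $\cT$ whose only vertex in the interior of $\cP$ is $\bu_2$ or $\bu_3$.

The edges $Y_1=[\bu_3,\bu_1]$ and $Y_3=[\bu_4,\bu_2]$ of $\cT$ contain the points $(\frac12,\frac12,\frac14,\frac14)$ and $(\frac12,\frac12,\frac34,\frac34)$, respectively, in their relative interiors. By Observation \ref{ob} and Proposition \ref{forced} (3), we get $\varepsilon(\tau)\in\{(1,0),(0,1)\}$ for each basic triangle $\tau$. No value is shared by the two squares, so $\varepsilon$ is constant on each of them. Thus there is a corner $\bv$ of $\Sigma$ such that $\bv(\tau)=\bv$ for both triangles in $\Phi_-$, and $\bv(\tau)=\one-\bv$ for both triangles in $\Phi_+$. In particular, $[\bv,\one-\bv]$ is an edge of $\cT$. Its midpoint is $\bc$, so $Y_2$ is not an edge.

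The pyramids $\Phi_-*\bv$ and $\Phi_+*(\one-\bv)$ lie in the hyperplane $x_1+x_2=1$. The segments $\Phi_-\cap\Sigma$ and $\Phi_+\cap\Sigma$ are diagonals of their bases, and they are opposite sides of $\Sigma$. The triangles
$$(\Phi_-\cap\Sigma)*\bv\quad\text{and}\quad(\Phi_+\cap\Sigma)*(\one-\bv)$$
are the two halves into which $[\bv,\one-\bv]$ cuts $\Sigma$. Consequently, each point of $\Sigma^\circ$ lies in the relative interior of one of the two pyramids, say $\Pi$. The points $\bu_2$ and $\bu_3$ are on opposite sides of the hyperplane, so $(\Pi*\bu_2)\cup(\Pi*\bu_3)$ is a neighborhood of that point. By Proposition \ref{forced} (2), this set is a union of four simplices of the required kind.

\smallskip
{\bf Step 2:} We derive a contradiction.

The map $\bx\mapsto(x_3,x_4,1-x_1,1-x_2)$ preserves $\cP$, $\Lambda$ and $\Sigma^\circ$. It sends $\bu_k$ to $\bu_{2k}$, with indices modulo $5$, and so it exchanges $X_2$ and $Y_2$. Hence Step 1 remains true when $X_2,\bu_2,\bu_3$ are exchanged with $Y_2,\bu_1,\bu_4$.

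By Observation \ref{ob}, $X_2$ and $Y_2$ are not both edges of $\cT$. Therefore neither is an edge, and both versions of Step 1 apply. A small ball around a point of $\Sigma^\circ$ is then covered by each of two disjoint families of $4$-simplices of $\cT$. This is impossible, since distinct $4$-simplices have disjoint interiors.
\end{proof}

We can now prove part (1) of the Main Theorem.

\begin{thm}\label{family}
Let $n\geq2$ and $q$ be coprime. Then $\cP(n,q)$ has a unimodular triangulation if and only if $q\equiv\pm1\pmod n$.
\end{thm}

\begin{proof}
By Observation \ref{symmetry}, we may assume that $1\leq q\leq n/2$.

Let $q=1$. The hyperplanes $x_i=x_j$ triangulate the cube into $24$ simplices of normalized volume $n$, all having the edge $[\mathbf{0},\one]$. The points $\bu_k$ divide this edge into $n$ equal parts. Subdividing at these points gives a unimodular triangulation.

Let $q\geq2$, so that $n\geq5$ and $q<n/2$. If $3\leq q\leq(n-2)/2$, we apply Lemma \ref{case1}. Otherwise $n$ is odd, and $q=2$ or $q=(n-1)/2$. In the latter case $-q^{-1}\equiv2\pmod n$, so by Observation \ref{symmetry} we may assume that $q=2$. Lemmas \ref{case2} and \ref{case3} complete the proof.
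\end{proof}

A square-free initial ideal of the toric ideal of a polytope with the integer decomposition property gives a regular unimodular triangulation (\cite[Chapter 8]{St}). Hence Theorem \ref{family} has the following consequence.

\begin{cor}
If $q\not\equiv\pm1\pmod n$, then the toric ring of $\cP(n,q)$ is normal, but its toric ideal has no square-free initial ideal.
\end{cor}

The next two propositions form part (3) of the Main Theorem. The first one shows that the failure cannot always be confined to a small part of the polytope.

\begin{prop}\label{proportion}
Let $n=4a$ and $q=2a-1$ with $a\geq3$. In every lattice triangulation $\cT$ of $\cP(n,q)$, the non-unimodular $4$-simplices have total normalized volume at least $n-8$, out of $24n$.
\end{prop}

\begin{proof}
Since $q^2\equiv1\pmod n$, exchanging $(x_1,x_2)$ with $(x_3,x_4)$ is a symmetry of $\cP$ and $\Lambda$. It acts by $\langle x,y\rangle\mapsto\langle y,x\rangle$ and sends $X_k$ to $Y_k$.

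The ordinate of $\bu_k$ is $4a-k$ for even $k$. For odd $k$, it is $2a-k$ if $k<2a$, and $6a-k$ if $k>2a$. Therefore, in each of the ranges $a<k<2a$ and $2a<k<3a$, the points $\bu_k$ lie alternately on the two sides of the line $x=y$. This gives $2a-4$ segments $X_k$ that cross this line, and each of them crosses its mirror image $Y_k$ there. For each such $k$, at least one of $X_k$ and $Y_k$ is not an edge of $\cT$. By symmetry, we may assume that at least $a-2$ of the segments $X_k$ are not edges.

Fix a basic triangle $\tau$. The vector $(1,1)$ is parallel to $\br_{n/2}$, so every cone in Lemma \ref{link} is a union of cones $C_k$ spanned by $\br_k$ and $\br_{k+1}$. By (\ref{dets}), a simplex whose cone contains $j$ of the $C_k$ has normalized volume at least $j$. Since $n$ is even, (\ref{dets}) also shows that the simplex whose cone contains $C_k$ is non-unimodular whenever $X_k$ is not an edge. Thus the non-unimodular simplices containing $\tau$ have total normalized volume at least $a-2$.

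A $4$-simplex contains at most one basic triangle, because it has five affinely independent vertices. Summing over the four basic triangles gives $4(a-2)=n-8$.
\end{proof}

The second one shows that the obstruction lies entirely in the face-to-face condition. The subdivision of a prism in its proof is the one used in \cite{KS,SZ}.

\begin{prop}\label{dissection}
Every $\cP(n,q)$ has a unimodular dissection.
\end{prop}

\begin{proof}
The exchanges $x_1\leftrightarrow x_2$ and $x_3\leftrightarrow x_4$ preserve $\Lambda$. By these symmetries and Observation \ref{symmetry}, it suffices to dissect, for every $q$, the part of $\cP$ where $0\leq x_4-x_3\leq x_2-x_1$. In the coordinates
$$x=x_1,\quad y=x_3,\quad s=x_2-x_1,\quad t=x_4-x_3,$$
the lattice is $L\times\ZZ^2$, where $L=\ZZ^2+\ZZ\frac1n(1,q)$. The part in question is a pyramid of height one, with apex $(0,0,1,1)$, over the prism
$$Q=\{(x,y,s)\mid x\geq0,\ s\geq0,\ x+s\leq1,\ 0\leq y\leq1\}$$
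in the hyperplane $t=0$. So it is enough to dissect $Q$.

In the square $s=0$, consider the polygonal path from $(0,0)$ through $\bu_1,\ldots,\bu_{n-1}$ to $(1,1)$. It is the graph of a function $\varphi$. Triangulate the lattice polygons below and above it unimodularly. Join the lower triangles to $\bv_0=(0,0,1)$, the upper triangles to $\bv_1=(0,1,1)$, and each edge of the path to $[\bv_0,\bv_1]$. At height $s<1$, these three families fill the regions $y\leq\eta$, $y\geq\eta+s$ and $\eta\leq y\leq\eta+s$, respectively, where $\eta=(1-s)\varphi(x/(1-s))$. Hence they dissect $Q$. The first two families consist of pyramids of height one over unimodular triangles. The tetrahedra of the third family are unimodular because $x$ increases by $1/n$ along each edge of the path.
\end{proof}

\section{Unimodular triangulations of parallelepipeds of volume $1,2,3,4$ and $6$}\label{sec5}

Theorem \ref{family} gives no counterexample when $\pm1$ are the only units modulo $n$. In this section, we show that for these $n$ there is no counterexample in any dimension. To this end, we make the following setup.

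\begin{setup}\label{setup2}
Let $\cP=[0,1]^d$ carry a lattice $\Lambda\supseteq\ZZ^d$ of index $n$, and let $G=\Lambda/\ZZ^d$. Let $w\colon G\to\RR$ be a function such that $w(0)=0$ and the numbers $w(g)$, $g\neq0$, are negative and linearly independent over $\mathbb{Q}$. Give each lattice point of class $g$ the height $w(g)$.

Let $C$ be a maximal cell of the resulting regular subdivision, defined by the linear form $\sum_i t_ix_i$. After reflecting some coordinates, we assume that $t_i\geq0$ for all $i$. Put
$$I=\{i\mid t_i>0\},\qquad F(g)=w(g)+\sum_{i\in I}t_ib_i(g),$$
and let $K\subseteq G$ be the set on which $F$ is minimal. Then $C$ is the convex hull of
$$A=\Big\{\bb(g)+\sum_{i\in J}\be_i\ \Big|\ g\in K,\ J\subseteq\{i\notin I\mid b_i(g)=0\}\Big\}.$$
We write $\bb_I(g)$ for the projection of $\bb(g)$ to $\RR^I$.
\end{setup}

\begin{lem}\label{cell}
Under Setup \ref{setup2}, the following statements hold$:$
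\begin{itemize}
\item[(1)] $|K|=|I|+1$, and the points $\bb_I(g)$, $g\in K$, are the vertices of a full-dimensional simplex $\Delta\subseteq\RR^I$.
\item[(2)] For each $i\notin I$, there is some $g\in K$ with $b_i(g)=0$.
\item[(3)] Let $\delta$ be the absolute value of the determinant of the edge vectors of $\Delta$ at a vertex, with $\delta=1$ if $I=\emptyset$. If $\delta=1/n$, then $C$ satisfies the condition of Lemma \ref{standard} {\em (3)}.
\end{itemize}
\end{lem}

\begin{proof}
(1) Since $C$ has dimension $d$, these points affinely span $\RR^I$. Suppose that $\sum_{g\in K}\rho_g\bb_I(g)=\mathbf{0}$ and $\sum_{g\in K}\rho_g=0$ with $\rho_g\in\mathbb{Q}$. As $F$ is constant on $K$, we get $\sum_{g\in K}\rho_gw(g)=0$. Hence $\rho_g=0$ for all $g\neq0$, and then for all $g$. The points are rational, so they are affinely independent.

(2) Let $\lambda_g$, $g\in K$, be the barycentric coordinates of $\Delta$, regarded as affine functions on $\RR^d$. For $i\notin I$, put
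$$y_i=x_i-\sum_{g\in K}b_i(g)\lambda_g .$$
If $b_i(g)\neq0$ for all $g\in K$, then $y_i$ vanishes on $A$, which contradicts $\dim C=d$.

(3) The functions $y_i$, together with all but one of the $\lambda_g$, define an affine bijection $\psi\colon\RR^d\to\RR^d$ with Jacobian $\pm1/\delta=\pm n$. The set $\psi(A)$ consists of $0/1$ vectors, and by (2) it affinely generates $\ZZ^d$. Thus $\psi^{-1}(\ZZ^d)\subseteq\Lambda$. Both sides have covolume $1/n$, so they are equal. In particular, all $\lambda_g$ and $y_i$ are integer valued on $\Lambda$.

The fiber of $C$ over a point of $\Delta$ is a Minkowski sum of coordinate cubes, scaled by the $\lambda_g$. Hence $C$ is defined by the inequalities
$$\lambda_g\geq0,\qquad y_i\geq0,\qquad \sum_{g\in K,\ b_i(g)=0}\lambda_g-y_i\geq0,$$
for $g\in K$ and $i\notin I$. Each left-hand side is at most $1$ on $C$.
\end{proof}

It remains to choose $w$ so that $\delta=1/n$ for every maximal cell. Note that the hypotheses of the next two propositions are not affected by reflecting coordinates.

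\begin{prop}\label{cyclic}
Let $n\in\{2,3,4,6\}$, and suppose that some character $\chi_i$ has order $n$. Then $\cP$ has a regular unimodular triangulation.
\end{prop}

\begin{proof}
The group $G$ is cyclic, and we identify it with $\{0,1,\ldots,n-1\}$. Then $b_i(g)$ is the fractional part of $c_ig/n$ for some $c_i\in\ZZ/n\ZZ$. Call the index $i$ {\it primitive} if $\chi_i$ has order $n$. For our values of $n$, this means that $c_i=\pm1$. Choose $w$ as in Setup \ref{setup2} with
$$|w(g)-g(g-n)|<\tfrac14\qquad\text{for }0\leq g\leq n-1 .$$
This condition is preserved by the automorphism $g\mapsto-g$ of $G$. By Lemmas \ref{standard} (3) and \ref{cell} (3), it suffices to prove that $\delta=1/n$ for an arbitrary maximal cell. Consider the following three cases.

\smallskip
(i) $|I|\leq2$, and $I$ contains a primitive index $i$. The projection $\Lambda_I$ of $\Lambda$ to $\RR^I$ contains $\ZZ^I$ with index $n$, and its points in $[0,1)^I$ are the $\bb_I(g)$. By the choice of $w$, the number $w(g)$ is a strictly convex function of $b_i(g)$. If $\bb_I(g)$ belonged to $\Delta$ for some $g\notin K$, then $F(g)$ would therefore be smaller than the value of $F$ on $K$. So $\Delta$ is a segment or a triangle whose only points in $\Lambda_I$ are its vertices. Such a simplex is unimodular, that is, $\delta=1/n$.

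\smallskip
(ii) $|I|\leq2$, and $I$ contains no primitive index. Lemma \ref{cell} (2), applied to a primitive index, gives $0\in K$. Hence $\min F=0$. Since $w(g)<0$ for $g\neq0$, the characters $\chi_i$, $i\in I$, have trivial common kernel. This forces $n=6$, with one of them of order $3$ and the other of order $2$. Replacing $g$ by $-g$ if necessary, we may assume that the two coefficients $c_i$ are $2$ and $3$. Then
$$
\begin{array}{c|cccccc}
g&0&1&2&3&4&5\\ \hline
\bb_I(g)&(0,0)&(\frac13,\frac12)&(\frac23,0)&(0,\frac12)&(\frac13,0)&(\frac23,\frac12)\\[2pt]
g(g-6)&0&-5&-8&-9&-8&-5
\end{array}
$$
It follows that $F(1)>F(3)$, $F(5)>F(3)$ and $F(2)>2F(4)\geq0$. Thus $K=\{0,3,4\}$ and $\delta=1/6$.

\smallskip
(iii) $|I|\geq3$. Then $|K|\geq4$, so $n=4$ or $n=6$. If $n=4$, then $K=G$. If $n=6$, then the vectors $6\,(b_i(1),\ldots,b_i(5))$ for $c_i=1,\ldots,5$ are
$$(1,2,3,4,5),\ (2,4,0,2,4),\ (3,0,3,0,3),\ (4,2,0,4,2),\ (5,4,3,2,1).$$
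Hence, for every $i$,
\begin{gather*}
b_i(1)+b_i(5)\geq b_i(2)+b_i(4),\qquad b_i(2)+b_i(5)\geq b_i(3)+b_i(4),\\
b_i(1)+b_i(4)\geq b_i(2)+b_i(3).
\end{gather*}
The function $w$ satisfies the same three inequalities strictly, and so does $F$. Therefore $K$ contains none of the pairs $\{1,5\}$, $\{2,5\}$ and $\{1,4\}$. This leaves the sets $\{0,1,2,3\}$, $\{0,2,3,4\}$ and $\{0,3,4,5\}$, and $g\mapsto-g$ turns the last one into the first.

In all cases $|I|=3$ and $0\in K$. Let $B$ be the $3\times3$ matrix with rows $\bb_I(g)$, $g\in K\setminus\{0\}$, so that $\delta=|\det B|$. Form a matrix $B'$ from the following combinations of these rows, where $[g]$ stands for $\bb_I(g)$. The last entry of each line lists the column of $B'$ that belongs to $c_i=1,\ldots,n-1$, in this order.
$$
\begin{array}{c|c|l|l}
n&K&\text{rows of }B'&\text{columns of }B'\\ \hline
4&\{0,1,2,3\}&2[2],\ \ [1]+[2]-[3],\ \ 2[1]-[2]&100,\ 001,\ 111\\
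6&\{0,1,2,3\}&2[3],\ \ 2[1]-[2],\ \ [1]+[2]-[3]&100,\ 001,\ 110,\ 011,\ 111\\
6&\{0,2,3,4\}&2[3],\ \ [2]+[4],\ \ 2[2]-[4]&110,\ 011,\ 100,\ 010,\ 111
\end{array}
$$
In each line, the coefficient matrix of the three combinations has determinant $\pm n$. Hence $|\det B'|=n\delta\neq0$. Every column of $B'$ is a $0/1$ vector whose ones are consecutive, so $B'$ is totally unimodular. Consequently $\delta=1/n$.
\end{proof}

\begin{prop}\label{klein}
Suppose that $G\cong(\ZZ/2\ZZ)^2$ and that all three nonzero characters of $G$ occur among $\chi_1,\ldots,\chi_d$. Then $\cP$ has a regular unimodular triangulation.
\end{prop}

\begin{proof}
Take any $w$ as in Setup \ref{setup2} and any maximal cell. By Lemma \ref{cell} (1), the characters $\chi_i$, $i\in I$, are nonzero and distinct.

We claim that $|I|\geq2$. Otherwise $\bb_I(g)=\mathbf{0}$ for some $g\neq0$. Then $F(g)<F(0)$, and so $0\notin K$. Each nonzero element of $G$ lies in the kernel of exactly one nonzero character, and $|K|\leq2$. Hence some $\chi_j$ vanishes nowhere on $K$. Then $b_j=\frac12$ on $K$, which contradicts Lemma \ref{cell} (1) if $j\in I$, and Lemma \ref{cell} (2) if $j\notin I$.

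If $|I|=2$, then the vertices of $\Delta$ are three corners of the square $[0,\frac12]^2$. If $|I|=3$, then they are $(0,0,0)$, $(0,\frac12,\frac12)$, $(\frac12,0,\frac12)$ and $(\frac12,\frac12,0)$. In both cases $\delta=1/4$, and the result follows from Lemmas \ref{standard} (3) and \ref{cell} (3).
\end{proof}

\begin{thm}\label{small}
Every lattice parallelepiped of volume $n\in\{1,2,3,4,6\}$ has a regular unimodular triangulation.
\end{thm}

\begin{proof}
For $n=1$, the parallelepiped is a product of unit segments. If $G$ is cyclic of order $2$, $3$ or $4$, then some $\chi_i$ has order $n$, because the characters have trivial common kernel. So Proposition \ref{cyclic} applies. By Propositions \ref{cyclic} and \ref{klein}, two cases remain$:$
\begin{itemize}
\item[(1)] $G\cong(\ZZ/2\ZZ)^2$, and exactly two nonzero characters $\chi,\chi'$ occur;
\item[(2)] $n=6$, and every nonzero $\chi_i$ has order $2$ or $3$.
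\end{itemize}
Let $J$ be the set of indices with $\chi_i=\chi$ in case (1), and the set of indices for which $\chi_i$ has order $2$ in case (2). Let $\Lambda'$ and $\Lambda''$ be the projections of $\Lambda$ to the coordinates in $J$ and to the other coordinates. They contain the integer lattices with indices $2$ and $n/2$, respectively. Comparing indices gives $\Lambda=\Lambda'\times\Lambda''$. Thus $\cP$ is a product of two parallelepipeds of volume at most $3$, and we conclude by Lemma \ref{standard} (2).
\end{proof}

Combining Theorems \ref{family} and \ref{small}, we obtain part (2) of the Main Theorem.

\begin{cor}\label{volumes}
Let $n\geq1$ and $d\geq4$. Then the following conditions are equivalent$:$
\begin{itemize}
\item[(1)] Every $d$-dimensional lattice parallelepiped of volume $n$ has a regular unimodular triangulation$;$
\item[(2)] Every $d$-dimensional lattice parallelepiped of volume $n$ has a unimodular triangulation$;$
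\item[(3)] $n\in\{1,2,3,4,6\}$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{small} shows that (3) implies (1), and clearly (1) implies (2). If (3) fails, then there are more than two units modulo $n$, so we can choose a unit $q\not\equiv\pm1$. The parallelepiped $\cP(n,q)\times[0,1]^{d-4}$ has volume $n$ and has $\cP(n,q)$ as a face. By Theorem \ref{family} and Lemma \ref{standard} (1), it has no unimodular triangulation.
\end{proof}

\begin{ex}
The parallelepiped spanned by
$$(1,0,0,0),\quad(0,1,0,0),\quad(0,0,1,0),\quad(1,2,2,5)$$
has $20$ lattice points, and each of its facets is lattice equivalent to the unit $3$-cube. It can be dissected into $120$ unimodular simplices by Proposition \ref{dissection}, but it has no unimodular triangulation by Lemma \ref{case3}. By Theorem \ref{small}, its volume is the smallest among all lattice parallelepipeds without a unimodular triangulation.
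\end{ex}

Our obstruction uses two disjoint pairs of coordinates, and all our examples have unimodular covers. Thus the two specific questions of \cite{CS} are not decided here: does every three-dimensional lattice parallelepiped have a unimodular triangulation, and does every lattice parallelepiped have a unimodular cover?

\end{document}
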